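\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\reg}{\underline{\chi}}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\AND}{\mathrm{AND}}

\title{On the stabilizer rank of many copies of a superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

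\begin{document}
\maketitle

\begin{abstract}
We study the number of stabilizer states needed to expand many copies of a quantum state. If a state is a superposition of $r$ stabilizer states, then $r^n$ terms suffice for $n$ copies, and for the standard magic states joint decompositions do exponentially better. We show that there is no such saving in general. When the $r$ terms are pairwise far apart, the stabilizer rank of $n$ copies is $r^{(1-o(1))n}$, where the $o(1)$ vanishes with the separation, uniformly in $n$, the coefficients and the number of qubits. For $r=2$, this raises the best known exponent from $1/3$ to the optimal value $1$. The lower bound is proved by extracting from the superposition a family of Clifford operators whose block Gram matrix is diagonally dominant with respect to a planar spectral point, whose existence was recently established by OpenAI. As an application, inclusion--exclusion is essentially the shortest expansion of a conjunction of wide disjoint clauses, even if affine subspaces and quadratic phases are allowed.
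\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Stabilizer decompositions are a standard tool for simulating quantum circuits on a classical computer. For a nonzero vector $\psi$ on finitely many qubits, the \emph{stabilizer rank} $\chi(\psi)$ is the least $r$ for which
\begin{equation}
\label{eq:superposition}
\psi=\sum_{j=1}^r c_j\sigma_j
\end{equation}
with complex numbers $c_j$ and stabilizer states $\sigma_j$. A Clifford circuit that consumes $n$ copies of a resource state $\psi$ can be simulated term by term, at a cost governed by $\chi(\psi^{\otimes n})$ \cite{BSS16,BG16,BBC19}. Since $\chi$ is submultiplicative, the cost per copy is measured by the \emph{regularized rank}
\[
\reg(\psi)\triangleq\lim_{n\to\infty}\chi(\psi^{\otimes n})^{1/n}\le\chi(\psi).
\]

The exact simulation algorithms of this kind owe their speed to the fact that the last inequality can be strict. The magic state $T=\ket0+e^{\ii\pi/4}\ket1$ has rank two, but so does $T^{\otimes2}$, and $\chi(T^{\otimes 6})\le7$ \cite{BSS16}. Moreover, $\reg(T)\le2^{0.3963}$, and $\reg(\ket0+e^{\ii\theta}\ket1)\le 2^{1/2}$ for every angle $\theta$ \cite{QPG21}. In the other direction, Lovitz and Steffan \cite{LS22} found the first nontrivial states for which two copies offer no saving. The problem addressed here is the corresponding one for many copies:
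\begin{quote}
Is there a constant $c<1$ such that $\reg(\psi)\le\chi(\psi)^c$ for every state $\psi$? More precisely, how large can $\reg(\psi)$ be among the states of rank $r$?
\end{quote}
A positive answer to the first question would give a power saving in the simulation of every gate set.

The relevant parameter is the distance between the terms of \eqref{eq:superposition}. For a stabilizer state $\sigma$ on $N$ qubits, let $L(\sigma)\subset\F_2^{2N}$ be its stabilizer group modulo phases, which is a subspace of dimension $N$. Put
\[
d(\sigma,\sigma')\triangleq N-\dim\big(L(\sigma)\cap L(\sigma')\big).
\]
The squared overlap of $\sigma$ and $\sigma'$ is either $0$ or $2^{-d(\sigma,\sigma')}$ \cite{AG04}. We call \eqref{eq:superposition} a \emph{$k$-separated superposition of $r$ terms} if every $c_j$ is nonzero and $d(\sigma_j,\sigma_{j'})\ge k$ for all $j\ne j'$. For example, $a\ket{0}^{\otimes k}+b\ket{+}^{\otimes k}$ is $k$-separated whenever $ab\neq0$.

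\subsection{Main results}

Our first result is non-asymptotic and allows the factors to differ.

\begin{theorem}
\label{thm:main}
Let $\epsilon\in(0,1]$. For each $\nu\in[n]$, let $\psi_\nu$ be a $k_\nu$-separated superposition of $r_\nu\ge2$ terms, where
\begin{equation}
\label{eq:sep}
k_\nu\ge\frac{900\,r_\nu^2}{\epsilon^2}\log\frac{12r_\nu^2}{\epsilon}.
\end{equation}
Then
\[
(r_1\cdots r_n)^{1-\epsilon}\le\chi(\psi_1\otimes\cdots\otimes\psi_n)\le r_1\cdots r_n .
\]
\end{theorem}

Condition \eqref{eq:sep} does not involve $n$. Thus a fixed separation suffices for arbitrarily many copies, and we may pass to the limit.

\begin{theorem}
\label{thm:reg}
Let $r,k\ge2$. Every $k$-separated superposition $\psi$ of $r$ terms satisfies
\begin{equation}
\label{eq:reg}
1-75\,r\sqrt{\frac{\log k}{k}}\le\frac{\log\reg(\psi)}{\log r}\le1 .
\end{equation}
Consequently, for every $r\ge2$,
\begin{equation}
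\label{eq:sup}
\sup\{\reg(\psi):\chi(\psi)=r\}=r,
\end{equation}
and there is no $c<1$ such that $\reg(\psi)\le\chi(\psi)^c$ for all $\psi$.
\end{theorem}

Theorem~\ref{thm:reg} answers both questions above. Two of its features deserve comment. First, the coefficients play no role: a term counts in full however small its amplitude is. Second, the competing decomposition is arbitrary. Its terms may be entangled across all the copies, close to one another, and multiplied by huge coefficients that cancel. Some separation is necessary, by the examples above, and Proposition~\ref{prop:need} shows that it must grow at least logarithmically with $r$.

The upper bound is the termwise expansion, so the work lies in the converse. We first use operations that do not increase the rank to bring each factor to the form $\sum_j\ket j\otimes U_j$. Here the $U_j$ are Clifford operators on two registers, and each $U_jU_{j'}^\dagger$ with $j\ne j'$ swaps many qubits between the registers. We then form the block Gram matrix $(U_jU_{j'}^\dagger)_{j,j'}$ and measure it with a subadditive functional that assigns to a network of entangled pairs the exponential of its Euclidean length. The diagonal blocks are networks of crossing segments. The swaps uncross some of the segments and shorten them, so the Gram matrix is diagonally dominant and retains almost the full value of the identity. A short stabilizer decomposition would force a smaller value. The comparison becomes tight when the crossing angle tends to zero.

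\begin{remark}[Scope]
The existence of the functional is a theorem from a recent preprint of OpenAI \cite{OAI26}, stated below as Theorem~\ref{thm:planar} and used as a black box. The other cited inputs are standard facts about stabilizer states. Our results concern exact decompositions. They do not determine $\reg(T)$, and they do not decide whether the supremum in \eqref{eq:sup} is attained.
\end{remark}

\subsection{Comparison with previous results}

Until recently, the known unconditional lower bounds on $\chi(T^{\otimes n})$ were polynomial in $n$: of order $\sqrt n$ in \cite{BSS16}, linear in \cite{PSV22}, and nearly quadratic in \cite{MT24,SL26}. Such bounds do not show that $\reg(T)>1$.

The closest earlier work is that of Liu and Zhou \cite{LZ26}, who obtained exponential bounds from \cite{OAI26} and report concurrent work by Ryan. They show that a product of $n$ non-stabilizer states has rank at least $2^{0.0656n}$. This applies to all states, but the exponent does not grow with $r$. Their proof of $\chi(T^{\otimes n})\geq 2^{n/384}$ goes through a particular state of rank two, a controlled swap of two large registers, placed on an equilateral triangle. For that state their estimate gives a lower bound on $\log\reg$ that tends to $1/3$ as the registers grow. To our knowledge this is the largest exponent previously obtained for a state of rank two. Theorem~\ref{thm:reg} replaces $1/3$ by $1$, for all separated superpositions of two terms, and gives the optimal value $\log r$ for $r$ terms.

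We take three ideas from \cite{LZ26}: bounding a spectral point on stabilizer states through the tripartite normal form, contracting a state with its reflected copy, and comparing the identity with a swap. The new ingredients are the degenerating triangle, which removes the constant loss in the exponent, the treatment of $r$ branches, and the reduction that finds the required swaps inside an arbitrary separated superposition (Lemma~\ref{lem:reduction}).

\subsection{Related work}

Spectral points were introduced by Strassen \cite{Str88} to study tensor powers. Besides their examples of multiplicativity, Lovitz and Steffan \cite{LS22} gave products of non-identical one-qubit states with exponential rank, by a number-theoretic argument that depends on the amplitudes. Exponential lower bounds on the \emph{approximate} stabilizer rank of magic states appear in \cite{Stab26}, and exponential bounds for the analogous ranks in linear optics appear in \cite{RS26}. The relation between rank and the size of the coefficients is studied in \cite{SL26}. Improved joint decompositions continue to be found; see \cite{Bev26} for a recent example.

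\subsection{Organization}

Section~\ref{sec:prelim} reviews stabilizer vectors and spectral points. Sections~\ref{sec:UB} and~\ref{sec:LB} treat the upper and lower bounds, and the latter ends with the proofs of the main theorems. Section~\ref{sec:app} gives applications to Boolean functions and to sums of Clifford unitaries. An elementary lemma on quadratic forms is proved in Appendix~\ref{app:hyp}.

\subsection{Notations}

Logarithms are to base two, $\ii=\sqrt{-1}$, and $[n]=\{1,\dots,n\}$. A vector on $N$ qubits is identified with a function on $\F_2^N$ and need not be normalized. A \emph{stabilizer vector} is a nonzero multiple of a stabilizer state. We write $\|\cdot\|_F$ for the Frobenius norm and $|X-Y|$ for the distance between two points of the plane.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Stabilizer vectors and quadratic forms}

A \emph{quadratic form} on an $\F_2$-vector space is a $\Z_4$-valued function $q$ such that
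\[
q(x+y)=q(x)+q(y)+2\beta(x,y)
\]
for a symmetric $\F_2$-valued bilinear form $\beta$, its \emph{polar form}. On $\F_2^N$ we identify $\beta$ with its matrix. By \cite{DD03}, the stabilizer vectors are exactly the functions
\begin{equation}
\label{eq:normal}
\sigma(x)=\gamma\,\mathbf 1_S(x)\,\ii^{q(x)},
\end{equation}
where $\gamma\ne0$, $S\subseteq\F_2^N$ is a nonempty affine subspace, and $q$ is a quadratic form on $\F_2^N$. Let $V$ be the direction space of $S$. For $a\in V$ we have $\sigma(x+a)=\ii^{q(a)}(-1)^{\beta(x,a)}\sigma(x)$. Labelling the Pauli operator $X^aZ^b$ by $(a,b)$ and counting dimensions, we get
\begin{equation}
\label{eq:lagr}
L(\sigma)=\{(a,\beta a+b):a\in V,\ b\in V^\perp\}.
\end{equation}
In particular, $L(\sigma)$ contains exactly $2^{\operatorname{codim}V}$ elements of the form $(0,b)$.

The following operations send each stabilizer vector to a stabilizer vector or to zero, and therefore do not increase $\chi$: appending a qubit in the state $\ket0$, applying a Clifford unitary, complex conjugation, and composition $\psi\mapsto\psi\circ M$ with an affine map $M$. For the last two this is immediate from \eqref{eq:normal}. Clifford unitaries preserve the distance $d$ and act transitively on the non-identity Pauli operators modulo phases.

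We also need the tripartite normal form of Bravyi, Fattal and Gottesman.

\begin{lemma}[{\cite[Theorem 5]{BFG06}}]
\label{lem:bfg}
Suppose that the qubits of a stabilizer state are divided among three parties. Up to a Clifford unitary at each party, the state is a tensor product of one-qubit states, pairs $\ket{00}+\ket{11}$ shared by two parties, and triples $\ket{000}+\ket{111}$ shared by all three.
\end{lemma}

\subsection{Spectral points}

Let $J$ be a finite set of parties. A \emph{tensor on $J$} is a vector in $\bigotimes_{X\in J}\mathcal H_X$, where the $\mathcal H_X$ are finite-dimensional complex vector spaces. Direct sums and tensor products are formed party by party. A \emph{restriction} of a tensor is its image under a linear map at each party. A tensor on a subset of $J$ is regarded as a tensor on $J$ by giving the other parties the space $\C$. For parties $X\ne Y$, let
\[
E_{XY}(D)\triangleq\sum_{y=1}^D\ket y_X\ket y_Y .
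\]

A \emph{spectral point} on $J$ is a nonnegative function $\varphi$ of tensors on $J$ that does not increase under restriction, is additive under direct sums, is multiplicative under tensor products, and takes the values $0$ and $1$ on the scalars $0$ and $1$. It follows that $\varphi$ is invariant under nonzero scaling. Since a sum is a restriction of the direct sum, we also have
\begin{equation}
\label{eq:subadd}
\varphi(\Theta+\Theta')\le\varphi(\Theta)+\varphi(\Theta').
\end{equation}

For a finite set $J\subset\R^2$, let $W(J)$ be half the perimeter of its convex hull. We use the following theorem in the form given in \cite[Theorem A]{LZ26}.

\begin{theorem}[{\cite[Theorem 1.1]{OAI26}}]
\label{thm:planar}
There are spectral points $\varphi_J$, one on each finite noncollinear set $J\subset\R^2$, with the following properties.
\begin{enumerate}
\item For distinct $X,Y\in J$, we have $\varphi_J(E_{XY}(2))^{W(J)}=2^{|X-Y|}$.
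\item If $I\subset J$ is noncollinear and $\Theta$ is a tensor on $I$, then $\varphi_I(\Theta)^{W(I)}=\varphi_J(\Theta)^{W(J)}$.
\end{enumerate}
\end{theorem}

The power $E_{XY}(D)^{\otimes n}$ restricts to $E_{XY}(2)^{\otimes\lfloor n\log D\rfloor}$ and is a restriction of $E_{XY}(2)^{\otimes\lceil n\log D\rceil}$. Letting $n\to\infty$ extends the first property to every $D\geq1$:
\begin{equation}
\label{eq:epr}
\varphi_J(E_{XY}(D))^{W(J)}=D^{|X-Y|}.
\end{equation}

\section{Achievability via termwise expansion}
\label{sec:UB}

A tensor product of stabilizer states is a stabilizer state. Multiplying out the factors therefore gives
\begin{equation}
\label{eq:ub}
\chi(\psi_1\otimes\cdots\otimes\psi_n)\le r_1\cdots r_n,
\end{equation}
which is the upper bound in Theorem~\ref{thm:main}. The next proposition shows that \eqref{eq:ub} can be far from tight when the separation is only a small multiple of $\log r$.

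\begin{proposition}
\label{prop:need}
For every $k\ge2$, there is a $k$-separated superposition $\psi\neq0$ of $r=2^{16k}$ terms with $\chi(\psi)\le\sqrt r$.
\end{proposition}

\begin{proof}
Let $N=8k$. To each symmetric $N\times N$ matrix $\beta$ over $\F_2$ with zero diagonal, associate the stabilizer vector $x\mapsto(-1)^{\sum_{a<b}\beta_{ab}x_ax_b}$. By \eqref{eq:lagr}, the distance between two such vectors is $\rank(\beta+\beta')$. There are $2^{32k^2-4k}$ choices of $\beta$, and at most $2^{2Nk}=2^{16k^2}$ matrices have rank below $k$. A greedy choice thus yields at least $2^{16k^2-4k}\ge r$ vectors at pairwise distance at least $k$. Let $\psi$ be the sum of $r$ of them. Then $\psi(0)=r\neq0$, and the computational basis gives $\chi(\psi)\le2^N=\sqrt r$.
\end{proof}

\section{Converse via block Gram matrices}
\label{sec:LB}

In Section~\ref{sec:framework} we prove a lower bound for products of vectors of a special form, which we call switches. In Section~\ref{sec:reduction} we show that every sufficiently separated superposition can be turned into a switch without increasing the rank. The two steps are combined in Section~\ref{sec:proofs}.

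\subsection{General framework}
\label{sec:framework}

We write a point $z\in\F_2^{2K}$ as a list of $K$ pairs $(v_l,w_l)$, $l\in[K]$.

\begin{definition}
\label{def:switch}
An \emph{$(r,m,K,t)$-switch} is a function on $\F_2^m\times\F_2^{2K}$ of the form
\[
h(u,z)=\sum_{j=1}^r\lambda_j(u)\,\omega_j(z),
\]
where $\lambda_1,\dots,\lambda_r$ are linearly independent, $|\omega_j(z)|=1$ for all $j$ and $z$, and the following holds. For all $j\ne j'$, there is a set $P\subseteq[K]$ of size $t$ such that
\begin{equation}
\label{eq:switch}
\omega_j(z)\overline{\omega_{j'}(z)}=(-1)^{\sum_{l\in P}v_lw_l}\cdot g(z),
\end{equation}
where $g$ depends only on the pairs $(v_l,w_l)$ with $l\notin P$.
\end{definition}

\begin{proposition}
\label{prop:framework}
Let $\tau\in(0,1]$. For $\nu\in[n]$, let $h_\nu$ be an $(r_\nu,m_\nu,K_\nu,t_\nu)$-switch, and suppose that $\delta_\nu\triangleq r_\nu^2\,2^{-t_\nu\tau^2/6}\le\frac12$. Then
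\[
\Big(1+\frac\tau2\Big)\log\chi(h_1\otimes\cdots\otimes h_n)\ge\sum_{\nu=1}^n\Big(\log r_\nu-\frac{\tau m_\nu}{2}-3\delta_\nu\Big).
\]
\end{proposition}

The bound does not depend on the $K_\nu$. This is what allows us to spend many qubits on the swaps and to take $\tau$ small.

For the proof, let $\eta=\sqrt{1-\tau^2/4}$ and place five parties at
\[
C=(0,0),\qquad A=\big(-\eta,\tfrac\tau2\big),\qquad B=\big(-\eta,-\tfrac\tau2\big),\qquad A'=-A,\qquad B'=-B .
\]
The points $A,B,A',B'$ are the corners of a thin rectangle, and each is at distance $1$ from its center $C$. We have
\[
|A-A'|=|B-B'|=2,\qquad|A-B'|=|B-A'|=2\eta,\qquad|A-B|=|A'-B'|=\tau .
\]
Let $J$ be the set of these five points. Write $\varphi=\varphi_J$, $W=W(J)=2\eta+\tau\le3$, and
\[
\Phi(\Theta)\triangleq\varphi(\Theta)^{W}.
\]
The functional $\Phi$ is multiplicative and does not increase under restriction. Both triangles $\{A,B,C\}$ and $\{A',B',C\}$ have half-perimeter $1+\tau/2$.

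\subsubsection{Upper bound via the tripartite normal form}

The following is the analogue of \cite[Eq.~(2)]{LZ26} for our triangle.

\begin{lemma}
\label{lem:upper}
Let $\Theta$ be a nonzero vector on $a+b+c$ qubits, of which $A$, $B$ and $C$ hold $a$, $b$ and $c$, respectively. Then
\[
\log\Phi(\Theta)\le\Big(1+\frac\tau2\Big)\log\chi(\Theta)+\frac\tau2(a+b)+\Big(1-\frac\tau2\Big)c .
\]
The same holds with $A',B'$ in place of $A,B$.
\end{lemma}

\begin{proof}
Let $I=\{A,B,C\}$. On tensors on $I$, Theorem~\ref{thm:planar} gives $\Phi=\varphi_I^{\,1+\tau/2}$. The triple $\ket{000}+\ket{111}$ is the direct sum of two scalars, so $\varphi_I$ takes the value $2$ on it.

Let $\sigma$ be a stabilizer vector on the given qubits. Suppose that its normal form in Lemma~\ref{lem:bfg} has $e_{AB},e_{AC},e_{BC}$ pairs and $e$ triples. By \eqref{eq:epr},
\begin{align*}
\log\Phi(\sigma)&=\tau e_{AB}+e_{AC}+e_{BC}+\Big(1+\frac\tau2\Big)e\\
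&=\frac\tau2(e_{AB}+e_{AC}+e)+\frac\tau2(e_{AB}+e_{BC}+e)+\Big(1-\frac\tau2\Big)(e_{AC}+e_{BC}+e).
\end{align*}
The three sums in parentheses count qubits held by $A$, $B$ and $C$, so they are at most $a$, $b$ and $c$. By \eqref{eq:subadd} and scale invariance, $\varphi_I(\Theta)\le\chi(\Theta)\max_\sigma\varphi_I(\sigma)$. Raising this to the power $1+\tau/2$ proves the claim. The proof for $\{A',B',C\}$ is identical.
\end{proof}

\subsubsection{Lower bound via diagonal dominance}

Let $F_0=\mathrm{CNOT}\cdot(H\otimes I)$, where $H$ is the Hadamard gate and the first qubit is the control. This Clifford unitary maps the computational basis to the Bell basis and sends $\ket{11}$ to the singlet. Hence
\begin{equation}
\label{eq:bell}
F_0\,\CZ\,F_0^\dagger=\SWAP,\qquad\text{where }\CZ\ket{v,w}=(-1)^{vw}\ket{v,w}.
\end{equation}
Let $F=F_0^{\otimes K}$. Given a function $h$ on $\F_2^m\times\F_2^{2K}$, define
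\begin{equation}
\label{eq:theta}
\Theta(h)\triangleq\sum_{u,z}h(u,z)\;\ket u\otimes F\ket z\otimes\ket z .
\end{equation}
We regard it as a tensor on $\{A,B,C\}$. Party $A$ holds the first register and the first qubit of each pair in the second register. Party $B$ holds the second qubit of each of these pairs, and $C$ holds the third register. The numbers of qubits are thus
\begin{equation}
\label{eq:abc}
(a,b,c)=(m+K,\,K,\,2K).
\end{equation}
Let $\Theta'(h)$ be the complex conjugate of $\Theta(h)$, placed on $\{A',B',C\}$.

\begin{lemma}
\label{lem:lower}
If $h$ is an $(r,m,K,t)$-switch and $\delta=r^2\,2^{-t\tau^2/6}\le\frac12$, then
\[
\log\Phi(\Theta(h))+\log\Phi(\Theta'(h))\ge2\log r+4K-6\delta .
\]
\end{lemma}

\begin{proof}
We restrict $\Theta(h)\otimes\Theta'(h)$ as follows. On the first register of $A$, apply a linear map with $\lambda_j\mapsto\ket j$ for all $j$; it exists by linear independence. Apply the conjugate map at $A'$. At $C$, apply the functional $\ket z\ket{z'}\mapsto\mathbf 1\{z=z'\}$. Let $U_j$ be the diagonal unitary with entries $\omega_j(z)$, and identify the operator $\ket y\langle y'|$ with the tensor $\ket y_{AB}\ket{y'}_{A'B'}$. The result is the block Gram matrix
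\[
\rho=\sum_{j,j'=1}^r\rho_{jj'},\qquad\rho_{jj'}\triangleq\ket j_A\ket{j'}_{A'}\otimes F\,U_jU_{j'}^\dagger F^\dagger .
\]
Consequently,
\begin{equation}
\label{eq:contract}
\Phi(\Theta(h))\,\Phi(\Theta'(h))\ge\Phi(\rho).
\end{equation}

The diagonal part $\Delta=\sum_j\rho_{jj}$ is the identity matrix. As a tensor, it equals $E_{AA'}(r2^K)\otimes E_{BB'}(2^K)$. By \eqref{eq:epr},
\begin{equation}
\label{eq:diag}
\Phi(\Delta)=r^2\,2^{4K}.
\end{equation}

Now let $j\ne j'$. By \eqref{eq:switch} and \eqref{eq:bell},
\[
F\,U_jU_{j'}^\dagger F^\dagger=\SWAP^{\otimes t}\otimes R,
\]
where the swaps act on the pairs in $P$ and $R$ acts on the other $K-t$ pairs. The first factor is the tensor $E_{AB'}(2^t)\otimes E_{BA'}(2^t)$, so its $\Phi$-value is $2^{4\eta t}$. The second factor is a tensor on $A,B,A',B'$ with all local dimensions equal to $2^{K-t}$. Any such tensor is obtained from $\bigotimes_{X\in\{A,B,A',B'\}}E_{XC}(2^{K-t})$ by applying a linear functional at $C$, so $\Phi(R)\le2^{4(K-t)}$. Since $1-\eta\ge\tau^2/8$, we get
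\[
\Phi(\rho_{jj'})\le2^{4K-4t(1-\eta)}\le2^{-t\tau^2/2}\,\Phi(\Delta).
\]
Taking $W$-th roots and using $W\le3$ gives $\varphi(\rho_{jj'})\le2^{-t\tau^2/6}\varphi(\Delta)$.

Finally, apply \eqref{eq:subadd} to $\Delta=\rho-\sum_{j\ne j'}\rho_{jj'}$. This yields $\varphi(\Delta)\le\varphi(\rho)+\delta\varphi(\Delta)$, and so
\[
\Phi(\rho)\ge(1-\delta)^3\,\Phi(\Delta)\ge2^{-6\delta}\,\Phi(\Delta),
\]
where we used $1-\delta\ge2^{-2\delta}$ on $[0,\frac12]$. Together with \eqref{eq:contract} and \eqref{eq:diag}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:framework}]
Write $\chi=\chi(h_1\otimes\cdots\otimes h_n)$. The vector $\bigotimes_\nu\Theta(h_\nu)$ is obtained from $\bigotimes_\nu h_\nu$ by appending qubits, copying each register $z$ with CNOT gates, and applying copies of $F_0$. Hence it has stabilizer rank at most $\chi$, and so does its conjugate. By multiplicativity, Lemma~\ref{lem:upper} and \eqref{eq:abc},
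\[
\sum_\nu\log\Phi(\Theta(h_\nu))\le\Big(1+\frac\tau2\Big)\log\chi+\sum_\nu\Big(2K_\nu+\frac{\tau m_\nu}{2}\Big).
\]
The same inequality holds with $\Theta'$ in place of $\Theta$. Adding the two and applying Lemma~\ref{lem:lower} to each $h_\nu$, we obtain
\[
\sum_\nu(2\log r_\nu+4K_\nu-6\delta_\nu)\le2\Big(1+\frac\tau2\Big)\log\chi+\sum_\nu(4K_\nu+\tau m_\nu).
\]
The terms $4K_\nu$ cancel, and the result follows.
\end{proof}

\subsection{Separated superpositions}
\label{sec:reduction}

We will use two facts about forms. First, restricting a bilinear form to a subspace of codimension $p$ lowers its rank by at most $2p$. The second is a standard consequence of the classification of quadratic forms; a direct proof is given in Appendix~\ref{app:hyp}.

\begin{lemma}
\label{lem:hyp}
If the polar form $\beta$ of a quadratic form $q$ has rank at least $6$, then there are vectors $a,b$ with $q(a)=q(b)=0$ and $\beta(a,b)=1$.
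\end{lemma}

\begin{lemma}
\label{lem:reduction}
Let $r\ge2$ and $t\ge1$ be integers, and set $m=\lceil3\log r\rceil+3$ and $K=t\binom r2$. Let $\psi$ be a $k$-separated superposition of $r$ terms on $N$ qubits, where
\[
k\ge(4t+19)\,r^2 .
\]
Then there are a Clifford unitary $U$ and an affine map $M:\F_2^m\times\F_2^{2K}\to\F_2^N$ such that $(U\psi)\circ M$ is an $(r,m,K,t)$-switch.
\end{lemma}

\begin{proof}
Write $\psi$ as in \eqref{eq:superposition}.

\medskip\noindent\emph{Step 1: making the supports large.}
Choose the Clifford unitary $U$ uniformly at random. By transitivity, a given nonzero element of $L(\sigma_j)$ is mapped to one of the form $(0,b)$ with probability $(2^N-1)/(4^N-1)$. The expected number of nonzero elements of this form in $L(U\sigma_j)$ is therefore $(2^N-1)/(2^N+1)<1$. Fix $U$ for which the total over $j\in[r]$ is at most $r-1$.

Write $U\sigma_j$ in the form \eqref{eq:normal}, with support $S_j$, direction space $V_j$ of codimension $\kappa_j$, quadratic form $q_j$ and polar form $\beta_j$. By \eqref{eq:lagr}, our choice says that $\sum_j(2^{\kappa_j}-1)\le r-1$. In particular,
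\begin{equation}
\label{eq:codim}
2^{\kappa_j}\le r\quad\text{for all }j,\qquad\sum_j\kappa_j\le r .
\end{equation}
For $j\ne j'$, the intersection $L(U\sigma_j)\cap L(U\sigma_{j'})$ contains $(a,\beta_ja)$ for every $a\in V_j\cap V_{j'}\cap\ker(\beta_j+\beta_{j'})$. Hence $k\le\kappa_j+\kappa_{j'}+\rank(\beta_j+\beta_{j'})$, and
\begin{equation}
\label{eq:rank}
\rank(\beta_j+\beta_{j'})\ge k-r .
\end{equation}

\medskip\noindent\emph{Step 2: a short register that identifies the term.}
Let $f_j=2^{\kappa_j/2}\mathbf 1_{S_j}\ii^{q_j}$, so that $U\psi=\sum_jc_j'f_j$ with all $c'_j\ne0$. For $x$ uniform in $\F_2^N$, let $G_{jj'}=\E f_j(x)\overline{f_{j'}(x)}$. Then $G_{jj}=1$, and $|G_{jj'}|\le2^{-k/2}$ for $j\neq j'$. Thus $\|G-I\|_F\le r2^{-k/2}\le\frac12$.

Draw $x_0,\dots,x_m$ independently and uniformly from $\F_2^N$. The points
\[
x(u)=x_0+\sum_{p=1}^mu_px_p,\qquad u\in\F_2^m,
\]
are uniform and pairwise independent. Let $\widehat G_{jj'}=2^{-m}\sum_uf_j(x(u))\overline{f_{j'}(x(u))}$. This has mean $G_{jj'}$ and variance at most $2^{-m}\E|f_j|^2|f_{j'}|^2\le r2^{-m}$, because $|f_j|^2\le r$ by \eqref{eq:codim}. Therefore
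\[
\E\|\widehat G-G\|_F^2\le r^32^{-m}\le\tfrac18 .
\]
Fix $x_0,\dots,x_m$ for which $\|\widehat G-G\|_F^2\le\frac18$. Then $\|\widehat G-I\|_F<1$, so $\widehat G$ is invertible. Hence the functions $\lambda_j(u)\triangleq c_j'f_j(x(u))$ are linearly independent.

Next, define
\[
Y\triangleq\Big\{y\in\bigcap_{j}V_j:\ \beta_j(x_p,y)=0\text{ for all }j\in[r]\text{ and }0\le p\le m\Big\}.
\]
Its codimension is at most $r(m+2)$. For $y\in Y$, the point $x(u)+y$ lies in $S_j$ if and only if $x(u)$ does, and $q_j(x(u)+y)=q_j(x(u))+q_j(y)$. Consequently,
\begin{equation}
\label{eq:factor}
(U\psi)(x(u)+y)=\sum_{j=1}^r\lambda_j(u)\,\ii^{q_j(y)},\qquad y\in Y .
\end{equation}

\medskip\noindent\emph{Step 3: a block of $t$ pairs for every two terms.}
For $e=(j,j')$ with $j<j'$, let $q_e=q_j-q_{j'}$. Its polar form is $\beta_e=\beta_j+\beta_{j'}$. Partition $[K]$ into sets $P_e$ of size $t$, and let $e(l)$ be the index of the set containing $l$. We choose $a_l,b_l\in Y$ successively for $l=1,\dots,K$. Given the earlier vectors, let
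\[
Y_l\triangleq\big\{y\in Y:\ \beta_{e(l)}(y,y')=\beta_{e(l')}(y,y')=0\text{ for all }l'<l\text{ and }y'\in\{a_{l'},b_{l'}\}\big\}.
\]
The codimension of $Y_l$ in $\F_2^N$ is at most $r(m+2)+4(K-1)$. By \eqref{eq:rank}, the restriction of $\beta_{e(l)}$ to $Y_l$ has rank at least
\[
k-r-2r(m+2)-8(K-1)=k-r(2m+5)-8K+8\ge8 .
\]
Here we used $8K\le4tr^2$ and $2m+5\le6\log r+13\le19r$. By Lemma~\ref{lem:hyp}, we can pick $a_l,b_l\in Y_l$ with
\[
q_{e(l)}(a_l)=q_{e(l)}(b_l)=0,\qquad\beta_{e(l)}(a_l,b_l)=1 .
\]

By construction, $a_l$ and $b_l$ are orthogonal under $\beta_{e(l)}$ to $a_{l'}$ and $b_{l'}$ for every $l'\ne l$. For $l'<l$ this is the first condition in the definition of $Y_l$, and for $l'>l$ it is the second condition in the definition of $Y_{l'}$. Setting $y(z)=\sum_l(v_la_l+w_lb_l)$, we conclude that for every $e$,
\begin{equation}
\label{eq:split}
q_e(y(z))=2\sum_{l\in P_e}v_lw_l+q_e\Big(\sum_{l\notin P_e}(v_la_l+w_lb_l)\Big).
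\end{equation}
Let $M(u,z)=x(u)+y(z)$ and $\omega_j(z)=\ii^{q_j(y(z))}$. By \eqref{eq:factor}, $(U\psi)\circ M=\sum_j\lambda_j\otimes\omega_j$. Identity \eqref{eq:split} gives \eqref{eq:switch} for $j<j'$, and conjugation gives it for $j>j'$.
\end{proof}

\subsection{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:ub}. For the lower bound, set
\[
\tau=\frac\epsilon6,\qquad t_\nu=\Big\lceil\frac{6}{\tau^2}\log\frac{2r_\nu^2}{\tau}\Big\rceil .
\]
Then $\delta_\nu=r_\nu^2\,2^{-t_\nu\tau^2/6}\le\tau/2$, and
\[
4t_\nu+19\le\frac{864}{\epsilon^2}\log\frac{12r_\nu^2}{\epsilon}+23\le\frac{900}{\epsilon^2}\log\frac{12r_\nu^2}{\epsilon}.
\]
By \eqref{eq:sep}, Lemma~\ref{lem:reduction} applies to each $\psi_\nu$. It gives switches $h_\nu=(U_\nu\psi_\nu)\circ M_\nu$ with $m_\nu\le3\log r_\nu+4\le7\log r_\nu$. The vector $\bigotimes_\nu h_\nu$ arises from $\bigotimes_\nu\psi_\nu$ by one Clifford unitary and one composition with an affine map, so its rank is no larger. Since $\log r_\nu\ge1$, Proposition~\ref{prop:framework} yields
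\[
\Big(1+\frac\tau2\Big)\log\chi(\psi_1\otimes\cdots\otimes\psi_n)\ge\sum_\nu\Big(1-\frac72\tau-\frac32\tau\Big)\log r_\nu .
\]
It remains to note that $(1-5\tau)/(1+\tau/2)\ge1-6\tau=1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $\epsilon=75r\sqrt{(\log k)/k}$. Only the lower bound in \eqref{eq:reg} needs proof, and we may assume that $\epsilon<1$. Then $r^2\le k$ and $1/\epsilon\le\sqrt k$, so $\log(12r^2/\epsilon)\le6\log k$. The right side of \eqref{eq:sep} is thus at most $5400k/75^2\le k$. Theorem~\ref{thm:main} gives $\chi(\psi^{\otimes n})\ge r^{(1-\epsilon)n}$ for all $n$, which proves \eqref{eq:reg}.

For \eqref{eq:sup}, take $r$ blocks of $k$ qubits. Let $\sigma_j$ be $\ket+^{\otimes k}$ on the $j$th block and $\ket0^{\otimes k}$ on every other block. These states are at pairwise distance $2k$, so $\psi_k=\sum_j\sigma_j$ satisfies $\reg(\psi_k)\to r$ as $k\to\infty$. Since $\reg(\psi_k)\le\chi(\psi_k)\le r$ and the rank is an integer, $\chi(\psi_k)=r$ for all large $k$.
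\end{proof}

\section{Applications and extensions}
\label{sec:app}

\subsection{Optimality of inclusion--exclusion}

Let $x^{(1)},\dots,x^{(n)}$ be disjoint blocks of $k$ Boolean variables. For nonzero $\alpha\in\C$, consider
\[
f_\alpha(x)=\prod_{\nu=1}^n\Big(1+\alpha\,\AND\big(x^{(\nu)}\big)\Big).
\]
For $\alpha=-1$ this is a conjunction of $n$ disjoint clauses of width $k$. For $\alpha=-2$ it is the generalized inner product function in its $\pm1$ form. The latter is also the resource state for $n$ multi-controlled $Z$ gates on $k$ qubits each. Expanding the product writes $f_\alpha$ as a combination of $2^n$ indicators of subcubes, which for $\alpha=-1$ is the inclusion--exclusion formula. A much richer dictionary gives almost no improvement.

\begin{corollary}
\label{cor:ie}
Let $\epsilon\in(0,1]$ and $k\ge3600\,\epsilon^{-2}\log(48/\epsilon)$. Every expression of $f_\alpha$ as a complex linear combination of functions $\mathbf 1_S\,\ii^q$, with $S$ an affine subspace of $\F_2^{nk}$ and $q$ a quadratic form, has at least $2^{(1-\epsilon)n}$ terms. In particular, if $k\ge3600\,n^2\log(48n)$, then at least $2^{n-1}$ terms are needed.
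\end{corollary}

\begin{proof}
Each factor is a combination of $\ket+^{\otimes k}$ and $\ket1^{\otimes k}$ with nonzero coefficients, and these two states are at distance $k$. Apply Theorem~\ref{thm:main} with $r_\nu=2$, together with \eqref{eq:normal}. For the last statement, take $\epsilon=1/n$.
\end{proof}

\subsection{Sums of Clifford unitaries}

The \emph{Clifford rank} of an operator is the least number of Clifford unitaries whose span contains it. For a Clifford unitary $U$, let $S_U$ be the matrix over $\F_2$ that describes its action by conjugation on Pauli operators modulo phases.

\begin{corollary}
\label{cor:clifford}
Let $\epsilon\in(0,1]$ and $r\ge2$. Let $O=\sum_{j=1}^rc_jU_j$, where the $c_j$ are nonzero and the $U_j$ are Clifford unitaries with
\[
\rank(S_{U_j}-S_{U_{j'}})\ge\frac{900\,r^2}{\epsilon^2}\log\frac{12r^2}{\epsilon}\qquad\text{for all }j\ne j' .
\]
Then the Clifford rank of $O^{\otimes n}$ lies between $r^{(1-\epsilon)n}$ and $r^n$ for every $n$.
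\end{corollary}

\begin{proof}
The upper bound is again the termwise expansion. The linear map $O\mapsto\sum_xO\ket x\otimes\ket x$ respects tensor products. It sends a Clifford unitary $U$ to a stabilizer vector whose stabilizer group modulo phases is $\{(S_Up,p)\}$, with $p$ ranging over all Pauli labels. The images of $U_j$ and $U_{j'}$ are therefore at distance $\rank(S_{U_j}-S_{U_{j'}})$, and Theorem~\ref{thm:main} applies.
\end{proof}

For example, let $\SWAP_k$ exchange two registers of $k$ qubits. The partial swap $\cos\theta\,I+\ii\sin\theta\,\SWAP_k$ is a sum of two Clifford unitaries at distance $2k$. If $\sin2\theta\ne0$, then $n$ parallel partial swaps have Clifford rank $2^{(1-o(1))n}$ as $k\to\infty$, uniformly in $n$ and $\theta$.

\subsection{Remaining questions}

We do not know whether some non-stabilizer state satisfies $\reg(\psi)=\chi(\psi)$ exactly. Our argument cannot show this, since it needs $\tau>0$ to distinguish a swap from the identity. There is also a gap between the separation of order $r^2\log r$ that suffices for fixed $\epsilon$ and the separation of order $\log r$ that Proposition~\ref{prop:need} requires. The factor $r^2$ comes from reserving a separate block for each pair of terms in Lemma~\ref{lem:reduction}.

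\appendix

\section{Proof of Lemma~\ref{lem:hyp}}
\label{app:hyp}

Since $q(0)=0$, taking $y=x$ in the definition of a quadratic form gives $q(x)\equiv\beta(x,x)\pmod2$. The function $x\mapsto\beta(x,x)$ is linear over $\F_2$. On its kernel, which has codimension at most one, $\beta$ is alternating and has rank at least $4$. On this kernel we can write $q=2Q$, where $Q$ takes values in $\F_2$ and
\[
Q(x+y)=Q(x)+Q(y)+\beta(x,y).
\]
Choose a four-dimensional subspace $Y$ of the kernel on which $\beta$ is nondegenerate.

Suppose that $Q=1$ on all of $Y\setminus\{0\}$. Then $\beta(x,y)=1$ for all distinct nonzero $x,y\in Y$. For linearly independent $x,y,y'$, this contradicts $\beta(x,y+y')=\beta(x,y)+\beta(x,y')$. Hence $Q(a)=0$ for some nonzero $a\in Y$.

By nondegeneracy, there is $b'\in Y$ with $\beta(a,b')=1$. Let $b=b'+Q(b')a$. Then $\beta(a,b)=1$ and $Q(b)=Q(b')+Q(b')\big(Q(a)+\beta(a,b')\big)=0$. \qed

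\end{document}
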